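\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Decremental Distances and Strong Connectivity\\ under Multiple Failures in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sensitivity queries in a weighted directed graph $G$ with $n$ vertices that undergoes edge deletions and weight increases. For any fixed $f\ge 1$, a set $S$ of sources and a set $T$ of targets, we maintain a $(1+\eps)$-approximation of the distance from every $s\in S$ to every $t\in T$ in every graph $G\setminus F$, where $F$ consists of at most $f$ vertices and edges. For constant $\eps$ and polynomially bounded weights, the expected total update time is $\Ot(n^3+|S||T|n^f)$, plus a constant per update. Thus $\Ot(n^3)$ time suffices for all pairs under one failure, for one source under two failures, and for one pair under three failures. In each case this is, up to logarithmic factors, the time needed to write the answers down once. On dense graphs the known methods take at least $n^4$ time.

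Within the same $\Ot(n^3)$ bound we maintain the dominator trees of all $n$ sources, the strongly connected components under any two failures, and a constant-time test for strong connectivity of the graph under any three failures. Such a bound was previously known for one dominator tree and for strong connectivity under one failure. For acyclic graphs with $m$ edges we also answer all-pairs dominance queries deterministically in $O(mn\log^2 n)$ total update time.
\end{abstract}

\section{Introduction}

A \emph{decremental} data structure follows a graph through a long sequence of permanent edge deletions. A \emph{fault-tolerant} data structure answers questions about a fixed graph from which a few vertices or edges, named in the query, are removed temporarily. Both models have a large literature. Much less is known about their combination, in which we want to know at every moment how a deteriorating network would respond to a few more failures.

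Georgiadis, Hansen, Italiano, Krinninger and Parotsidis~\cite{GHIKP} studied this combination for a single failure. For a digraph $G$ with $n$ vertices and initially $m$ edges, they maintain the strongly connected components (SCCs) of all $n$ graphs $G\setminus w$ in $O(mn\log n)$ total time. This also gives the dominator tree of one source, and they show that the bound is nearly tight under the \textsf{OMv} conjecture~\cite{HKNS}. Since then, the SCCs of $G$ itself have been maintained in near-linear time~\cite{BPW}, and the $2$-edge-connected components of a strongly connected digraph in $n^{2+o(1)}$ time~\cite{GGI}. To our knowledge, however, a cubic bound for sensitivity queries has not been extended to a second failure, to reachability between arbitrary pairs, or to distances.

The direct way to obtain such extensions is to run one data structure for each failure. For all-pairs approximate distances under one failure, $n$ copies of Bernstein's algorithm~\cite{Ber} take $\Ot(mn^2)$ time. For strong connectivity under two failures, $n$ copies of the structure of~\cite{GHIKP} take $O(mn^2\log n)$ time. For distances from one source under two failures, $n^2$ copies of the algorithm of~\cite{BGW} take $\Ot(n^4)$ time. For reachability one can instead maintain a matrix inverse~\cite{San,BS}. This costs $O(n^2)$ per deletion if queries are to take constant time, and its faster variants still spend polynomially more than $n$ per deletion and polynomial time per query. On dense graphs, then, all known solutions with fast queries take at least $n^4$ time in total.

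We remove a factor of $n$ from these bounds. For any fixed number $f$ of failures and any nonempty sets $S$ of sources and $T$ of targets, we maintain $(1+\eps)$-approximate distances from $S$ to $T$ under all failures in total time
\[
  \Ot\bigl((n^3+|S|\,|T|\,n^f)\,\eps^{-2}\log^2(nW)\bigr),
\]
where the weights lie in $[1,W]$ (Theorem~\ref{thm:main}). For vertex failures the answers are kept in an explicit table. The table has $\Theta(|S||T|n^f)$ entries, so no algorithm that maintains it can be substantially faster once this number is at least $n^3$. Together with the applications in Section~\ref{sec:conn}, we obtain $\Ot(n^3)$ total update time for each of the following:
\begin{itemize}
\item approximate distances between all pairs under one failure;
\item approximate distances from one source under two failures;
\item the approximate distance of one pair under three failures;
\item the dominator trees of all $n$ sources;
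\item the SCCs under two failures;
\item strong connectivity of the whole graph under three failures.
\end{itemize}

The data structure of~\cite{GHIKP} shares subtrees among many SCC-decompositions, and is therefore tied to strong connectivity. We share work in a different way. We write the distance estimates as a monotone circuit that concatenates paths at random centers, a standard device in decremental algorithms~\cite{UY,BHS,DI,EFGW}. We then evaluate this circuit for all failure sets at once, by letting each gate report only the minimal sets of failures that make it false. The main observation is that a gate whose paths have $d$ edges reports only $O(d^f)$ such sets \emph{during the whole update sequence}, however often its paths change. To find these sets we grow a dynamic analogue of the fault-tolerant trees of Chechik, Cohen, Fiat and Kaplan~\cite{CCFK}. Their trees branch on the edges of a path, whereas ours branch on the sets reported by lower gates. We keep the branching small by trying the witnesses of a gate in random order, as Baswana and Choudhary~\cite{BC} do for depth-first search in acyclic graphs.

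The static counterparts of our problems are well studied. Exact distances under one failure can be preprocessed in $\Ot(mn)$ time~\cite{BK}, and all dominator trees can be computed in matrix multiplication time, up to a logarithmic factor~\cite{GGIPU}. For exact replacement paths under several failures see~\cite{VWX,CDWX,HT}. The work of Chi, Duan, Wang and Xie~\cite{CDWX} includes a dynamic single-failure oracle for undirected graphs whose updates are known in advance. Compact static oracles are known for single-source reachability under two failures~\cite{Cho}, and for strong connectivity of the whole graph under any fixed number of failures~\cite{ASW}.

Our main data structure is randomized, and our bound on its space is the same as the bound on its time. It reaches the $\Ot(mn)$ bound of~\cite{GHIKP} only on dense graphs. For all-pairs dominance queries in acyclic graphs we do obtain this bound at every density (Section~\ref{sec:dag}). We have not been able to do so for general digraphs, nor to obtain cubic time for an arbitrary fixed number of failures. Section~\ref{sec:lb} shows that improving any of the six cubic bounds above by a polynomial factor would refute the \textsf{OMv} conjecture.

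\section{Notation and Terminology}

Let $G=(V,E)$ be a simple digraph with $n$ vertices, initially $m$ edges, and edge weights that stay in $[1,W]$. An \emph{update} deletes an edge or increases its weight. Time $t$ is the moment after the $t$-th update, and time $0$ precedes all updates. The sequence of updates is finite and does not depend on our random choices; that is, the adversary is oblivious.

We fix a constant $f\ge1$. A \emph{failure set} is a set $F$ of at most $f$ vertices and edges of the initial graph, and $G\setminus F$ is the current graph with the elements of $F$ removed. If $s$ or $t$ belongs to $F$, then the distance from $s$ to $t$ in $G\setminus F$ is infinite. If $t$ is reachable from $s$, a vertex $w$ \emph{dominates $t$ from $s$} if it lies on every path from $s$ to $t$. In the \emph{dominator tree} of $s$, the ancestors of $t$ are exactly its dominators.

We assume that $n\ge\max\{16,2f\}$, that $0<\eps\le1$, and that $1/\eps$ and $\log W$ are at most polynomial in $n$. Constants may depend on $f$, and $\Ot(\cdot)$ hides a factor $(\log n)^{O(f)}$. An event holds \emph{with high probability} if it fails with probability at most $n^{-c}$, where the constant $c$ can be chosen freely. There are only $n^{O(f)}$ failure sets, so we may take union bounds over all of them. Dictionaries are implemented by dynamic perfect hashing~\cite{DKMMRT}, with constant worst-case lookup time and constant expected amortized update time.

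\section{A Data Structure for Maintaining Minimal Failure Sets}\label{sec:gates}

This section does not refer to paths. It shows how to evaluate a monotone circuit for all failure sets simultaneously while its inputs deteriorate.

\subsection{Gates and Blockers}

\begin{definition}\label{def:gate}
A \emph{gate} either \emph{accepts} or \emph{rejects} each failure set at each time, subject to the following condition.
\begin{itemize}
\item[(a)] If it rejects $F$ at time $t$, then it rejects every failure set $F'\supseteq F$ at every time $t'\ge t$.
\end{itemize}
The gate has \emph{width} $d\ge 1$ if it also satisfies the following.
\begin{itemize}
\item[(b)] If it accepts $F$ at time $t$, then there is a set $K$ of at most $d$ vertices and edges, disjoint from $F$, such that at time $t$ it accepts every failure set disjoint from $K$.
\end{itemize}
A \emph{blocker} of the gate is a failure set that is, at some time, minimal among the rejected sets.
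\end{definition}

One should think of $K$ as a path that survives $F$. By (a), a blocker is minimal already at the first time it is rejected. To \emph{maintain} a gate means to announce each blocker at that time. A gate rejects $F$ if and only if $F$ contains a blocker announced so far, which we can test with at most $2^f$ lookups.

A blocker may later cease to be minimal, and the sets $K$ may change after every update. The next lemma shows that the total number of blockers is nevertheless small.

\begin{lemma}\label{lem:count}
Let $g$ be a gate of width $d$, let $Z$ be a failure set and let $j\ge0$. During the whole update sequence, $g$ has at most $d^j$ blockers $B$ with $Z\subseteq B$ and $|B\setminus Z|=j$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ is trivial. Let $j\ge1$ and suppose that such blockers exist. Each of them is minimal at some time, and at that time $g$ accepts its proper subset $Z$. Let $t^*$ be the last time at which $g$ accepts $Z$, and let $K$ be the set given by (b) for $Z$ at time $t^*$.

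Every blocker $B$ under consideration is rejected at some time $t\le t^*$, and hence at time $t^*$. So $B$ contains an element $x\in K$, and $x\notin Z$. For each of the at most $d$ choices of $x$, the induction hypothesis applied to $Z\cup\{x\}$ leaves at most $d^{j-1}$ choices of $B$.
\end{proof}

\subsection{Composite Gates}

A \emph{composite gate} $g$ is given by an ordered list of \emph{options}. Each option consists of one or two previously defined gates, called its \emph{inputs}. An option accepts $F$ if all its inputs do, and $g$ accepts $F$ if one of its options does. Condition (a) is inherited from the inputs. If all inputs have width $d$, then $g$ has width $2d$: take the union of the sets $K$ for the inputs of an accepting option.

We denote by $\first_g(F)$ the first option that currently accepts $F$, and we set $\first_g(F)=\bot$ if there is none. Over time, $\first_g(F)$ only moves forward in the list. The order of the list affects $\first_g$, but it does not affect which sets are accepted by any gate.

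\begin{lemma}\label{lem:stops}
Suppose that $g$ has $q\le n^{O(1)}$ options, listed in a uniformly random order that is independent of what its inputs accept. With high probability, for every failure set $F$, the option $\first_g(F)$ takes $O(\log n)$ distinct values over time.
\end{lemma}

\begin{proof}
Fix $F$ and rank the options by how long they accept $F$, breaking ties in a fixed way. An option can be $\first_g(F)$ only if it outranks all earlier options. This happens in position $r$ with probability $1/r$, independently for different $r$. The expected number of such positions is at most $1+\ln q$. The lemma follows from a Chernoff bound and a union bound over $F$.
\end{proof}

\subsection{Updating a Composite Gate}

For a composite gate $g$ we keep a dictionary of failure sets, called \emph{records}. Records are never removed. Each record $R$ has a pointer $p(R)$, and after each update we restore the following invariants.
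\begin{enumerate}
\item[(I1)] The empty set is a record, and $p(R)=\first_g(R)$ for every record $R$.
\item[(I2)] Let $R$ be a record with $p(R)\ne\bot$, and let $B$ be a blocker announced so far by an input of $p(R)$. If $|R\cup B|\le f$, then $R\cup B$ is a record.
\end{enumerate}
In (I2) the option $p(R)$ accepts $R$, so $B\not\subseteq R$ and the record $R\cup B$ is strictly larger than $R$.

\begin{lemma}\label{lem:lookup}
Let $F$ be a failure set and let $R$ be a largest record contained in $F$. Then $\first_g(F)=p(R)$. In particular, $\first_g(F)$ can be found in constant time, and every minimal rejected set is a record.
\end{lemma}

\begin{proof}
Every option that rejects $R$ also rejects $F$. It therefore suffices to show that $p(R)$ accepts $F$ when $p(R)\neq\bot$. Otherwise an input of $p(R)$ has announced a blocker $B\subseteq F$, and by (I2) the set $R\cup B$ is a larger record contained in $F$. This is a contradiction.

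We find $R$ by looking up all subsets of $F$. If $F$ is a minimal rejected set, then $p(R)=\bot$, so $R$ is rejected and $R=F$.
\end{proof}

Each gate stores its announced blockers in lists indexed by pairs $(Z,j)$. The list $(Z,j)$ holds the blockers $B\supseteq Z$ with $|B\setminus Z|=j$, so a blocker belongs to at most $2^f$ lists. Lists are created on demand, and each has a doubly linked list of subscribers. A new blocker is sent to all subscribers of the lists that it joins.

A record $R$ with $p(R)\ne\bot$ subscribes, at each input of $p(R)$, to the lists $(Z,j)$ with $Z\subseteq R$ and $0\le j\le f-|R|$. These $O(1)$ lists contain exactly the blockers $B$ with $|R\cup B|\le f$. We use two procedures.

\medskip
\noindent\textsc{Create}$(R)$. If $R$ is not yet a record, add it, let $p(R)$ be the first option of $g$, and call \textsc{Advance}$(R)$.

\medskip
\noindent\textsc{Advance}$(R)$. Cancel the subscriptions of $R$. Move $p(R)$ forward until it accepts $R$ or the options run out, in which case set $p(R)=\bot$. If $p(R)\ne\bot$, subscribe as described above, and call \textsc{Create}$(R\cup B)$ for every blocker $B$ that is already in one of the subscribed lists.

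\medskip
At time $0$ we call \textsc{Create}$(\emptyset)$ for each composite gate, treating inputs before the gates that use them. After an update we process, in the same order, the gates whose records have received blockers. If a record $R$ has received a blocker $B\subseteq R$, we call \textsc{Advance}$(R)$. Otherwise we call \textsc{Create}$(R\cup B)$ for each blocker $B$ that it has received.

The inputs of $g$ are up to date when $g$ is processed. The option $p(R)$ stops accepting $R$ exactly when one of its inputs announces a subset of $R$. Hence these calls restore (I1) and (I2). Finally, both at time $0$ and after an update, we examine the records whose pointers have just been set to $\bot$, and announce those whose proper subsets are all accepted. By Lemma~\ref{lem:lookup}, these are exactly the new blockers of $g$.

\begin{theorem}\label{thm:gate}
Let $g$ be a composite gate with $q$ options whose inputs are maintained and have width $d$. Suppose that $\first_g(F)$ takes at most $\ell$ values over time for each failure set $F$. Then $g$ is maintained in $O((q+\ell)(\ell d)^f)$ total time.
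\end{theorem}

\begin{proof}
Let $N_s$ be the final number of records of size $s$, so $N_0=1$. A record of size $s\ge1$ is created as $R\cup B$, where $R$ is a record of some size $r<s$ and $B$ is a blocker of an input of $p(R)$. Given $R$, there are at most $\ell$ choices of $p(R)$, two choices of the input, and $2^f$ choices of $Z=B\cap R$. Since $|B\setminus Z|=s-r$, Lemma~\ref{lem:count} leaves at most $d^{s-r}$ choices of $B$. Therefore
\[
  N_s\le 2^{f+1}\ell\sum_{r<s}N_r\,d^{s-r},
\]
and $N_s=O((\ell d)^s)$ by induction.

Each record scans the options once, at constant cost per option. This takes $O((q+1)(\ell d)^f)$ time in total. While its pointer stays at one option, a record of size $r$ reads or receives $O(d^{f-r})$ blockers, again by Lemma~\ref{lem:count}. We charge the delivery of a blocker to its recipient. Subscriptions and deliveries then cost $\sum_r O(N_r\,\ell\, d^{f-r})=O(\ell(\ell d)^f)$. Testing a record for minimality and filing it as a blocker takes constant time and happens at most once.
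\end{proof}

In our applications the number of gates is polynomial and their options are in random order. So Lemma~\ref{lem:stops} gives $\ell=O(\log n)$ for all gates with high probability. The running time is polynomial even if this fails, so a gate with $q\ge1$ options costs $\Ot(q\,d^f)$ in expectation. A priority queue for the gates awaiting processing adds only a logarithmic factor.

\section{Distances under failures}\label{sec:dist}

\subsection{The circuit}

The width of a gate doubles from one level of our circuit to the next. We therefore let the number of edges that a level can handle grow by a factor very close to two. Put
\[
  \lambda=\lceil\log_2 n\rceil,\qquad L=\lambda+2,\qquad h_0=1,\qquad h_i=\lceil(2-1/\lambda)\,h_{i-1}\rceil .
\]
Since $\lambda\ge4$, Bernoulli's inequality gives
\begin{equation}\label{eq:h}
  h_i\ \ge\ 2^i\Bigl(1-\frac{i}{2\lambda}\Bigr)\ \ge\ 2^{i-2}\qquad(0\le i\le L).
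\end{equation}
In particular $h_L\ge n$. Note also that $2^{L+1}\le16n$.

Let $\pi$ be a uniformly random ordering of $V$ and let $\kappa$ be a large constant. For $1\le i\le L+1$, the set $C_i$ of \emph{centers} consists of the first $\min\{n,\lceil\kappa\lambda^2n/2^i\rceil\}$ vertices in $\pi$. Thus $V=C_1\supseteq C_2\supseteq\dots\supseteq C_{L+1}$ and $|C_i|=\Ot(n/2^i)$. A fixed set $X$ misses $C_i$ with probability at most $(1-|C_i|/n)^{|X|}$, which gives the following.

\begin{lemma}\label{lem:hit}
A fixed set of at least $2^i/(32\lambda)$ vertices meets $C_i$ with high probability.
\end{lemma}

We round lengths to the thresholds $\tau_j=(1+\eta)^j$ for $0\le j\le J$, where
\[
  \eta=\frac{\eps}{2(L+1)},\qquad J=\lceil\log_{1+\eta}(nW)\rceil+L=O\bigl(\eps^{-1}\log n\,\log(nW)\bigr).
\]

Let $S,T\subseteq V$, possibly empty. The circuit $\mathcal C(S,T)$ has a gate $g_i(a,b,j)$ for every level $0\le i\le L$, every $0\le j\le J$, and all distinct vertices $a\in S\cup C_{i+1}$ and $b\in T\cup C_{i+1}$.

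The gate $g_0(a,b,j)$ accepts $F$ if the edge $(a,b)$ is present in $G\setminus F$ and has weight at most $\tau_j$. It has width $3$. If it accepts $\emptyset$ at time $0$, it announces the three blockers $\{a\}$, $\{b\}$ and $\{(a,b)\}$. It announces $\emptyset$ as soon as the edge is absent or too heavy.

For $i\ge1$, the gate $g_i(a,b,j)$ is composite. It has the following options, listed in a random order that is independent of $\pi$.
\begin{itemize}
\item One option has the single input $g_{i-1}(a,b,j)$.
\item For every $c\in C_i\setminus\{a,b\}$ and every $j_1\ge 0$ with $\tau_{j_1}+1\le\tau_j$, one option has the inputs $g_{i-1}(a,c,j_1)$ and $g_{i-1}(c,b,j_2)$. Here $j_2$ is the largest index with $\tau_{j_1}+\tau_{j_2}\le\tau_j$.
\end{itemize}
All these inputs exist, since $C_{i+1}\subseteq C_i$. A gate of level $i$ has width $3\cdot2^i$.

\begin{lemma}\label{lem:correct}
\begin{enumerate}
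\item[(i)] If $g_i(a,b,j)$ accepts $F$, then the distance from $a$ to $b$ in $G\setminus F$ is at most $\tau_j$.
\item[(ii)] With high probability, the following holds at all times, for all gates $g_i(a,b,j')$ and all $F$. If $G\setminus F$ has a simple path from $a$ to $b$ with at most $h_i$ edges and length at most $\tau_j$, where $0\le j\le j'-i$, then $g_i(a,b,j')$ accepts $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on $i$ and the triangle inequality.

For (ii), consider a tuple $(i,a,b,j,F)$ for which such a path exists at some time. Let $t^*$ be the last such time, and fix such a path $P$ at time $t^*$. This choice does not depend on $\pi$. Suppose that $i\ge1$ and that $P$ has $p>h_{i-1}$ edges. Call a vertex of $P$ a \emph{middle vertex} if it splits $P$ into two parts with at most $h_{i-1}$ edges each. Middle vertices differ from $a$ and $b$, and by~\eqref{eq:h} their number is
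\[
  2h_{i-1}-p+1\ \ge\ 2h_{i-1}-h_i+1\ >\ h_{i-1}/\lambda\ \ge\ 2^{i-3}/\lambda .
\]
There are polynomially many tuples. By Lemma~\ref{lem:hit}, with high probability every such path has a middle vertex in $C_i$. We assume this and use induction on $i$.

The case $i=0$ is immediate. For $i\ge1$ it suffices, by Definition~\ref{def:gate}(a), to show that the gate accepts $F$ at time $t^*$. If $P$ has at most $h_{i-1}$ edges, then the single-input option accepts. Otherwise let $c\in C_i$ be a middle vertex, splitting $P$ into parts of lengths $x,y\ge1$. Let $\alpha$ and $\beta$ be the smallest indices with $\tau_\alpha\ge x$ and $\tau_\beta\ge y$. Then
\[
  \tau_{\alpha+i-1}+\tau_{\beta+i-1}\ \le\ (1+\eta)^i(x+y)\ \le\ \tau_{j+i}\ \le\ \tau_{j'} .
\]
So $g_i(a,b,j')$ has an option for $c$ with $j_1=\alpha+i-1$ and $j_2\ge\beta+i-1$. By the induction hypothesis, both of its inputs accept $F$ at time $t^*$.
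\end{proof}

\begin{lemma}\label{lem:time}
The circuit $\mathcal C(S,T)$ can be initialized and maintained in
\[
  \Ot\bigl((n^3+(|S|+1)(|T|+1)\,n^f)\,J^2\bigr)
\]
expected total time, plus constant time per update.
\end{lemma}

\begin{proof}
For each edge we keep the smallest threshold that is at least its weight. Level $0$ then costs $O(n^2J)$ in total, plus a constant per update.

Let $i\ge1$ and put $D=2^i$, so that $D\le8n$. Level $i$ has $\Ot((|S|+n/D)(|T|+n/D)J)$ gates. Each has $\Ot(Jn/D)$ options and inputs of width $O(D)$. By Theorem~\ref{thm:gate} and Lemma~\ref{lem:stops}, the level costs $\Ot(J^2)$ times
\[
  \Bigl(|S|+\frac nD\Bigr)\Bigl(|T|+\frac nD\Bigr)\frac nD\,D^f
  \ =\ |S||T|\,nD^{f-1}+(|S|+|T|)\,n^2D^{f-2}+n^3D^{f-3}.
\]
The first term is $O(|S||T|n^f)$. The second is $O(n^3)$ if $f=1$, and $O((|S|+|T|)n^f)$ otherwise. The third is $O(n^3+n^f)$. There are $O(\log n)$ levels.
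\end{proof}

\subsection{Answering distance queries}\label{sec:table}

Let $s\in S$ and $t\in T$ be distinct. Our estimate for the query $(s,t,F)$ is the smallest threshold $\tau_j$ such that $g_L(s,t,j)$ accepts $F$, or $\infty$ if there is none. By Lemma~\ref{lem:correct}(i), it is never below the true distance $\delta$. If $\delta$ is finite, then $1\le\delta\le nW$, and a shortest path has fewer than $h_L$ edges. Rounding $\delta$ up to a threshold and applying Lemma~\ref{lem:correct}(ii), we see that the estimate is at most
\[
  (1+\eta)^{L+1}\delta\ \le\ e^{\eps/2}\delta\ \le\ (1+\eps)\,\delta .
\]
It can be found in $O(J)$ time by trying all thresholds. To report a corresponding walk, we look up the accepting option by Lemma~\ref{lem:lookup} and recurse on its inputs. This takes $O(2^L)=O(n)$ time.

For vertex failures we also keep a table that stores, for each $(s,t,F)$ with $F\subseteq V$, the index of the estimate. When a gate $g_L(s,t,j)$ announces a blocker $B\subseteq V$, we visit the $O(n^{f-|B|})$ entries $(s,t,F)$ with $F\supseteq B$. We increase each of them until its gate accepts $F$ or the thresholds run out. By Lemma~\ref{lem:count}, the gate has $O(n^r)$ blockers of size $r$, so it causes $O(n^f)$ visits. Each entry increases at most $J+1$ times. Hence the table costs $O(|S||T|n^fJ)$ time in total, and we have proved our main theorem.

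\begin{theorem}\label{thm:main}
Fix $f\ge1$. Let $G$ be a digraph with weights in $[1,W]$ that undergoes edge deletions and weight increases chosen by an oblivious adversary, and let $S,T\subseteq V$ be nonempty. There is a data structure that, given $s\in S$, $t\in T$ and a set $F$ of at most $f$ vertices and edges, returns a $(1+\eps)$-approximation of the distance from $s$ to $t$ in $G\setminus F$. With high probability all answers are correct. The expected total time for initialization and updates is
\[
  \Ot\bigl((n^3+|S||T|n^f)\,\eps^{-2}\log^2(nW)\bigr),
\]
plus a constant per update. A query takes constant time if $F\subseteq V$, and $O(\eps^{-1}\log n\log(nW))$ time in general. A walk whose length is at most the estimate can be reported in $O(n)$ additional time.
\end{theorem}

\section{Dominators and strong connectivity under failures}\label{sec:conn}

In this section all weights are $1$, all updates are deletions, and $\eps=1$. We write $r_i(a,b)$ for the gate $g_i(a,b,J)$. By Lemma~\ref{lem:correct}, this gate accepts $F$ only if $a$ reaches $b$ in $G\setminus F$. With high probability it accepts $F$ whenever $a$ reaches $b$ in $G\setminus F$ by at most $h_i$ edges.

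The correct answers to the queries below are determined by the graph. As long as we answer correctly, an adversary who sees only these answers produces the same updates as it would against an error-free data structure. So the results of this section also hold against such an adaptive adversary.

\subsection{Maintaining decrementally all dominator trees}

Take $f=1$ and the circuit $\mathcal C(V,V)$. While $t$ is reachable from $s$, the gate $r_L(s,t)$ announces a vertex $w$ exactly when $w$ begins to dominate $t$ from $s$. It announces $\emptyset$ when $t$ becomes unreachable, and we then remove $t$ from the tree of $s$.

We turn these announcements into trees by the two passes of~\cite{GHIKP}. The first pass updates the number of dominators of each vertex, and hence its depth. The second pass chooses as the parent of $t$ the deepest vertex among its old parent and its new proper dominators. This is correct because the old proper dominators of $t$ still dominate its old parent. Both passes take constant time per announcement.

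\begin{corollary}
The dominator trees of all $n$ sources of a digraph can be maintained explicitly under edge deletions in $\Ot(n^3)$ expected total time. With high probability they are correct at all times.
\end{corollary}

\subsection{Maintaining decrementally the SCCs in $G\setminus F$}

To identify an SCC we need only find a center in it, so we need not know reachability between all pairs. We maintain the two circuits $\mathcal C(V,\emptyset)$ and $\mathcal C(\emptyset,V)$, built from the same centers. They provide the gates $r_i(v,c)$ and $r_i(c,v)$ for all $v\in V$ and $c\in C_{i+1}\setminus\{v\}$.

For each vertex $v$ and each $0\le i\le L$ we add a composite gate $\gamma_i(v)$, with one option for each $c\in C_{i+1}$. For $c\ne v$ its inputs are $r_i(v,c)$ and $r_i(c,v)$. For $c=v$ its input is the gate of width $1$ that accepts $F$ if and only if $v\notin F$. All gates $\gamma_i(v)$ order their options by one random ordering $\pi'$ of $V$, independent of $\pi$.

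Let $v\notin F$. Since $C_1=V$, the gate $\gamma_0(v)$ accepts $F$. Let $i$ be the largest level at which $\gamma_i(v)$ accepts $F$. The \emph{label} of $(v,F)$ is the center that belongs to the option $\first_{\gamma_i(v)}(F)$.

\begin{lemma}\label{lem:label}
With high probability, at all times and for all failure sets $F$, two vertices $u,v\notin F$ are strongly connected in $G\setminus F$ if and only if $(u,F)$ and $(v,F)$ have the same label.
\end{lemma}

\begin{proof}
Let $K$ be an SCC of $G\setminus F$ at some time. There are polynomially many such sets, and they do not depend on $\pi$. Let $i_0$ be the smallest level with $h_{i_0}\ge|K|$. If $i_0=0$, then $K$ meets $C_1=V$. Otherwise $|K|>h_{i_0-1}\ge2^{i_0-3}$, and $K$ meets $C_{i_0+1}$ with high probability by Lemma~\ref{lem:hit}.

Let $i^*\le L$ be the largest level for which $K$ meets $C_{i^*+1}$. Then $i^*\ge i_0$. For $v\in K$, an option $c$ of $\gamma_i(v)$ can accept $F$ only if $c\in K$. Hence $\gamma_i(v)$ rejects $F$ for all $i>i^*$. Any two vertices of $K$ are joined in each direction by a path with fewer than $|K|\le h_{i^*}$ edges. So the options of $\gamma_{i^*}(v)$ that accept $F$ are exactly those in $K\cap C_{i^*+1}$. The label of $(v,F)$ is the first vertex of this set in $\pi'$. It lies in $K$ and is the same for all $v\in K$.
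\end{proof}

By Lemma~\ref{lem:time}, the two circuits cost $\Ot(n^3+n^{f+1})$. With $D=2^i$, the $n$ gates $\gamma_i(v)$ cost $\Ot(n\cdot(n/D)\cdot D^f)=\Ot(n^{f+1})$ by Theorem~\ref{thm:gate}. A label can be computed in $O(\log n)$ time by trying all levels. For $F\subseteq V$ we store the largest accepting level in a table. Its entries only decrease, and we update them from the blockers as in Section~\ref{sec:table}, in $\Ot(n^{f+1})$ total time. Lemma~\ref{lem:lookup} then gives the label in constant time.

\begin{theorem}\label{thm:scc}
Fix $f\ge1$. A digraph can be maintained under edge deletions in $\Ot(n^3+n^{f+1})$ expected total time so that, for any set $F$ of at most $f$ vertices, we can
\begin{itemize}
\item[(i)] test in $O(1)$ time whether two vertices are strongly connected in $G\setminus F$, and
\item[(ii)] report the partition of $G\setminus F$ into SCCs in $O(n)$ time.
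\end{itemize}
If $F$ may also contain edges, the query times grow by a factor $O(\log n)$. With high probability all answers are correct.
\end{theorem}

\subsection{Testing decrementally whether $G\setminus F$ is strongly connected}

For this query, paths between centers suffice, and we can afford one more failure. We maintain only $\mathcal C(\emptyset,\emptyset)$. For a vertex $c$, let $i(c)\le L$ be the largest level with $c\in C_{i(c)+1}$. We add two composite gates \emph{owned} by $c$. The first has an option $r_{i(c)}(c',c)$ for every vertex $c'$ that precedes $c$ in $\pi$. The second has an option $r_{i(c)}(c,c')$ for every such $c'$. These inputs exist, since $c'\in C_{i(c)+1}$. The options are in random order.

\begin{lemma}\label{lem:global}
With high probability, the following holds at all times and for all failure sets $F$. Let $z$ be the first vertex in $\pi$ that is not in $F$. Then $G\setminus F$ is strongly connected if and only if all gates whose owners lie outside $F\cup\{z\}$ accept $F$.
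\end{lemma}

\begin{proof}
Suppose that these gates accept $F$. Then every vertex of $G\setminus F$ other than $z$ reaches an earlier vertex of $G\setminus F$ and is reached from an earlier vertex of $G\setminus F$. By induction along $\pi$, it is strongly connected to $z$.

Conversely, suppose that $G\setminus F$ is strongly connected. Let $c\notin F\cup\{z\}$ and put $i=i(c)$. If $i=L$, then the options for $c'=z$ accept $F$. Let $i<L$. The set of vertices that reach $c$ in $G\setminus F$ by at most $h_i$ edges has size at least
\[
  \min\{h_i,\,n-f\}\ \ge\ \min\{2^{i-2},\,n/2\}\ \ge\ 2^{i+2}/32 .
\]
By Lemma~\ref{lem:hit} and a union bound over all $c$, $i$, $F$ and times, this set contains a vertex $c'\in C_{i+2}$. Since $c\notin C_{i+2}$, the vertex $c'$ precedes $c$, and its option in the first gate of $c$ accepts $F$. The second gate is symmetric.
\end{proof}

For every set $B$ announced by an owned gate, we store the owners that have announced it, keeping at most $f+2$ distinct ones. Since $|F\cup\{z\}|\le f+1$, the set $B$ has an owner outside $F\cup\{z\}$ if and only if it has a stored one. We can therefore check the condition of Lemma~\ref{lem:global} in constant time, by looking up all $B\subseteq F$.

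The circuit costs $\Ot(n^3+n^f)$ by Lemma~\ref{lem:time}. With $D=2^i$, the gates of the owners $c$ with $i(c)=i$ cost $\Ot((n/D)^2D^f)=\Ot(n^2+n^f)$.

\begin{theorem}\label{thm:global}
Fix $f\ge1$. A digraph can be maintained under edge deletions in $\Ot(n^3+n^f)$ expected total time so that, for any set $F$ of at most $f$ vertices and edges, we can test in constant time whether $G\setminus F$ is strongly connected. With high probability all answers are correct.
\end{theorem}

\section{Decremental All-Pairs Dominators in Acyclic Graphs}\label{sec:dag}

For acyclic graphs we can answer dominance queries for all sources in nearly the $O(mn)$ time that~\cite{GHIKP} spends on one source. As in the static algorithm of~\cite{GGIPU}, we keep only a few extremal dominators for each pair. We number the vertices $1,\dots,n$ in topological order and assume that $m\ge n$.

\subsection{The First Dominator after a Threshold}

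Fix a source $s$ and a threshold $p\ge s$. For a vertex $t>p$ reachable from $s$, let $\tp_{s,p}(t)$ be the smallest vertex greater than $p$ that dominates $t$ from $s$. It exists because $t$ dominates itself. For reachable $t\le p$ we put $\tp_{s,p}(t)=0$.

If $z>p$ dominates $u$, then $\tp_{s,p}(u)=\tp_{s,p}(z)$. The proper dominators of $t$ are the common dominators of its reachable in-neighbors. For a reachable vertex $t>p$, these two facts give the following rule.
\begin{itemize}
\item[($*$)] If all reachable in-neighbors of $t$ have the same value $y\ne0$, then $\tp_{s,p}(t)=y$. Otherwise $\tp_{s,p}(t)=t$.
\end{itemize}

\begin{lemma}\label{lem:top}
For fixed $s$ and $p$, the set of reachable vertices and the function $\tp_{s,p}$ can be maintained under edge deletions in $O(m\log n)$ total time, with constant query time.
\end{lemma}

\begin{proof}
We partition the reachable vertices into classes. One special class holds those that are at most $p$. Every other class has a \emph{head}, which belongs to it and dominates all its members. Initially these other classes are singletons. Each vertex stores the name of its class, the list of its incoming edges from reachable vertices, and the number of consecutive pairs in this list whose tails have different names.

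After a deletion, we repeatedly remove a vertex other than $s$ whose list is empty, together with its outgoing edges. This removes exactly the unreachable vertices. Heads still dominate the remaining members of their classes.

Then, and also initially, we repeat the following step as long as possible. If the tails in the list of a head $t$ all lie in one non-special class $Y$, we merge the class of $t$ with $Y$ and keep the head of $Y$. The two classes are distinct, because $Y$ contains a vertex smaller than $t$. The head of $Y$ dominates $t$, and hence the whole merged class.

When no step applies, the head of the class of each reachable $t>p$ is $\tp_{s,p}(t)$. We show this by induction on $t$. If $t$ is a head, it follows from ($*$). Otherwise its head $y<t$ dominates $t$, so $\tp_{s,p}(t)=\tp_{s,p}(y)=y$.

The weight of a class is the sum, over all vertices that have ever belonged to it or to a class merged into it, of one plus the initial out-degree. In a merge we rename the members of the lighter class and adjust the counters of their out-neighbors. Each vertex is thus renamed $O(\log n)$ times. A counter is updated in constant time when an edge is removed or its tail is renamed, and we check at that moment whether a step has become applicable.
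\end{proof}

\subsection{Answering Queries}

For each source $s$ we apply Lemma~\ref{lem:top} to the thresholds $2^j\lceil s/2^j\rceil$, for $0\le j\le\log_2n$. Consider the query whether $w$ dominates $t$ from $s$. It is trivial unless $t$ is reachable from $s$ and $s<w<t$.

We keep a dominator $x<w$ of $t$, starting with $x=s$. The dominators of $t$ from $s$ that are at least $x$ are exactly the dominators of $t$ from $x$. Let $p$ be an integer in $[x,w-1]$ that is divisible by the largest possible power of two, say $2^j$. It is the only multiple of $2^j$ in this interval, since one of any two consecutive multiples is divisible by $2^{j+1}$. Hence $p=2^j\lceil x/2^j\rceil$, and we can look up $y=\tp_{x,p}(t)$.

If $y=w$, the answer is yes. If $y>w$, the answer is no. If $y<w$, we continue with $x=y$. The new interval lies beyond $p$, so $j$ decreases. A single downward scan over the values of $j$ therefore finishes the query.

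\begin{theorem}
There is a deterministic data structure for acyclic digraphs under edge deletions, with $O(mn\log^2n)$ total update time, that decides in $O(\log n)$ time for any vertices $s,t,w$ whether $s$ reaches $t$ in $G\setminus w$.
\end{theorem}

\section{Conditional Lower Bound}\label{sec:lb}

The lower bound of~\cite{GHIKP} for one source and one failure already covers all-pairs distances and all dominator trees. We use their construction at both ends of the path to cover the remaining problems, even when queries are slow.

In the \textsf{OuMv} problem we preprocess a Boolean $N\times N$ matrix $M$. We then receive $N$ pairs of Boolean vectors $(u,v)$, and must output $u^{\top}Mv$ for each pair before seeing the next. The \textsf{OMv} conjecture implies that, for any constant $\delta>0$, this cannot be done with bounded error in $O(N^{3-\delta})$ total time after polynomial preprocessing~\cite{HKNS}.

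\begin{theorem}
Consider a decremental data structure that, given a set $F$ of two vertices, answers one of the following queries in $G\setminus F$: whether a fixed vertex $s$ reaches a fixed vertex $t$; whether $s$ and $t$ are strongly connected; or whether the graph is strongly connected. If it has polynomial preprocessing time, total update time $O(n^{3-\delta})$ and query time $O(n^{2-\delta})$ for a constant $\delta>0$, then the \textsf{OMv} conjecture fails.
\end{theorem}

\begin{proof}
Take two paths $s=x_1\to\dots\to x_{N+1}$ and $x'_{N+1}\to\dots\to x'_1=t$, and further vertices $y_1,\dots,y_N$ and $z_1,\dots,z_N$. Add all edges $(x_r,y_i)$ and $(z_j,x'_r)$ for $r\le N$, and add $(y_i,z_j)$ whenever $M_{ij}=1$. The graph has $n=O(N)$ vertices.

On receiving the $r$-th pair $(u,v)$, delete $(x_r,y_i)$ if $u_i=0$ and delete $(z_j,x'_r)$ if $v_j=0$. Ask the query for $F=\{x_{r+1},x'_{r+1}\}$. Then delete all remaining edges $(x_r,y_i)$ and $(z_j,x'_r)$.

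At the time of the query, a path from $s$ to $t$ that avoids $F$ must leave the first path at $x_r$ and join the second at $x'_r$. So it exists if and only if $u^{\top}Mv=1$. For the other two kinds of query, add an edge from every other vertex to $s$ and from $t$ to every other vertex, as in~\cite{ASW}. These edges do not help $s$ reach $t$, and they make all three queries equivalent. The reduction uses $O(N^2)$ deletions and $N$ queries, which proves the theorem.
\end{proof}

\end{document}
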